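\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ht}{\widetilde{H}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\kr}{\mathsf{kr}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\RW}{\mathsf{RW}}
\newcommand{\RD}{\mathsf{RD}}
\newcommand{\Lab}{\mathsf{L}}
\newcommand{\cV}{\mathcal{V}}
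\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fu}{\mathfrak{u}}

\title{A shuffle theorem for all Theta operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a shuffle theorem for the Theta operators $\Theta_f$ of D'Adderio, Iraci and Vanden Wyngaerd, for an arbitrary symmetric function $f$. When $q$ is a prime power, it expresses $\Theta_f\nabla E_{m,r}$, and hence $\Theta_f\nabla e_m$, as a sum over Dyck paths in which $t$ records the area and the attacking pairs are labelled by elements of $\F$.

We deduce that for Schur positive $f$ these symmetric functions are the Frobenius characteristics of explicit graded $\GL_n(\F)$-modules. We also deduce that at every prime power $q$ they are $e$-positive, with coefficients in $\N[t]$, as soon as $f$ is monomial positive.

Finally, we show that no formula of the classical kind exists in this generality: for every $m$, some $\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_m$ is not monomial positive as a polynomial in $q$ and $t$.
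\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Haiman \cite{Hai} proved that $\nabla e_n$ is the Frobenius characteristic of the diagonal coinvariants of $\mathfrak{S}_n$. The \emph{shuffle theorem}, conjectured in \cite{HHLRU} and proved by Carlsson and Mellit \cite{CM}, writes the same symmetric function as a sum over Dyck paths. So $\nabla e_n$ comes with a combinatorial formula, a module and a positivity property. The \emph{Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW} and a conjecture of Zabrocki \cite{Zab} proposed the same picture for $\Delta'_{e_{n-k-1}}e_n$.

\medskip

In \cite{DIV} D'Adderio, Iraci and Vanden Wyngaerd defined the \emph{Theta operators} $\Theta_f$ and found that $\Delta'_{e_{n-k-1}}e_n=\Theta_{e_k}\nabla e_{n-k}$. They asked whether the picture persists under further Theta operators. They looked for a formula for two of them \cite[Section~9]{DIV}, proposed modules for any number of them \cite[Conjecture~8.3]{DIV}, and predicted Schur positivity for every $\Theta_{s_\lambda}$ \cite[Conjecture~10.5]{DIV}.

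The formula for one operator $\Theta_{e_k}$ was proved in \cite{DM,BHMPS}. For two operators, the case $q=1$ was proved in \cite{DIIP}, and the full \emph{Theta conjecture} was stated in \cite{II} and proved very recently in \cite{BGLQZ}. For more operators there are expressions through Negu\c{t} operators \cite{DIIP}, as well as results and conjectures at $t=1$ \cite{DILRV,IR,HT}.

\medskip

In this work we give a formula, a module and a positivity theorem for all Theta operators, by reading $q$ as the size of a finite field. Our main results are the following.
\begin{itemize}
\item We prove a \emph{shuffle theorem for all Theta operators}: for every prime power $q$,
\[
\sum_{\lambda\vdash n-r}e_\lambda[Y]\,\Theta_{m_\lambda}\Ht_{(r)}[X]
=\sum_{P\in\RD(n,r)}t^{\area(P)}\sum_{\xi\in\Lab(P)}G_{\xi^+}[X]\,G_{\bar\xi}[Y].
\]
Here $P$ is a Dyck path with $r$ marked rows, $\xi$ labels the attacking pairs of $P$ by elements of $\F$, and each $G$ is an explicit average of elementary symmetric functions. Since $\nabla E_{m,r}=t^{m-r}\Theta_{h_{m-r}}\Ht_{(r)}$, this computes $\Theta_f\nabla E_{m,r}$ and $\Theta_f\nabla e_m$ for every $f$.

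\item We realize $\Theta_{s_\lambda}\nabla E_{m,r}$ by an explicit graded $\GL_n(\F)$-module.

\item We prove that, at every prime power $q$,
\[
\Theta_{m_\lambda}\nabla E_{m,r}\in\sum_\mu\N[t]\,e_\mu .
\]
Thus the Schur index in \cite[Conjecture~10.5]{DIV} can be replaced by a monomial one, and Schur positivity by $e$-positivity. If $q\geq s+2$, the same holds after applying any $s$ operators $\Delta_{e_j}$.

\item We prove that for every $m$ some $\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_m$ is not monomial positive over $\N[q,t]$. So the Theta conjecture has no extension to three operators by a $\dinv$ statistic, and Conjectures~8.3 and~10.5 of \cite{DIV} fail when $q$ is an indeterminate.
\end{itemize}

Our method reaches the touching refinement $\nabla E_{m,r}$ but not the individual compositional pieces $\nabla C_\alpha$, and it does not compute the super-diagonal coinvariants themselves.

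\medskip

The main input is Mellit's count of vector bundles on $\mathbb{P}^1$ with a nilpotent endomorphism \cite{Mel}. The idea of evaluating this count in a second way is due to Carlsson and Mellit \cite{CM2}, who used two marked points to study $\nabla$. We use three. At one of them we impose a Whittaker condition, which produces the Dyck paths. At another we modify the bundle, which produces the marked rows. The case $t=0$ is close to the work of Hausel, Letellier and Rodriguez-Villegas \cite{HLV} on tensor products of characters of $\GL_n(\F)$. Gagnon \cite{Gag} realized vertical strip LLT polynomials by induced characters of this group. Their $e$-positivity after $q\mapsto q+1$ is due to D'Adderio \cite{DA} (see also \cite{AS}), and related conjectures for Theta operators appear in \cite{IR}.

\medskip

The paper is structured as follows. Sections~2 and~3 contain the algebraic and the combinatorial definitions, and Section~4 the statements. In Section~5 we prove the shuffle theorem and its consequences. In Section~6 we show that no $\dinv$ statistic exists, and in Section~7 we pose two problems. The proofs of three lemmas are postponed to Section~8.

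\section{Symmetric functions: basics}

We follow the notation of \cite{DIV}, including plethystic brackets. The ring $\Lambda=\bigoplus_n\Lambda^{(n)}$ of symmetric functions over $\mathbb{Q}(q,t)$ has the basis of modified Macdonald polynomials $\Ht_\mu$. Writing $a,l,a',l'$ for the arm, leg, co-arm and co-leg of a cell, we set $M\coloneqq(1-q)(1-t)$ and
\[
B_\mu\coloneqq\sum_{c\in\mu}q^{a'}t^{l'},\qquad
\Pi_\mu\coloneqq\prod_{c\in\mu/(1)}(1-q^{a'}t^{l'}),\qquad
w_\mu\coloneqq\prod_{c\in\mu}(q^a-t^{l+1})(t^l-q^{a+1}).
\]
The operators $\Delta_f$, $\nabla$ and $\mathbf{\Pi}$ multiply $\Ht_\mu$ by $f[B_\mu]$, $e_{|\mu|}[B_\mu]$ and $\Pi_\mu$ respectively. On symmetric functions of positive degree, the \emph{Theta operators} are
\[
\Theta_f\coloneqq\mathbf{\Pi}\,f[X/M]\,\mathbf{\Pi}^{-1},
\]
so that $\Theta_f\Theta_g=\Theta_{fg}$. For $\mu\vdash n\geq1$ we have the classical identities (cf.\ \cite[Section~11.1]{DIV})
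\begin{gather}
e_n[XY/M]=\sum_{\nu\vdash n}\frac{\Ht_\nu[X]\Ht_\nu[Y]}{w_\nu},\label{eq:cauchy}\\
\langle\Ht_\mu,e_jh_{n-j}\rangle=e_j[B_\mu],\qquad\langle\Ht_\mu,p_n\rangle=\Pi_\mu.\label{eq:hooks}
\end{gather}
Since $\Ht_{(r)}=(q;q)_r\,h_r[X/(1-q)]$ and $\Pi_{(r)}=(q;q)_{r-1}$,
\begin{equation}\label{eq:row}
\mathbf{\Pi}^{-1}\Ht_{(r)}=(1-q^r)\,h_r[X/(1-q)].
\end{equation}

The Garsia--Haglund functions $E_{m,r}$, for $1\leq r\leq m$, satisfy (cf.\ \cite[Section~2]{DIV})
\begin{equation}\label{eq:E}
E_{m,r}=\sum_{\alpha\vDash m,\ \ell(\alpha)=r}C_\alpha,\qquad e_m=\sum_{r}E_{m,r},\qquad\omega(p_m)=\sum_r\frac{[m]_q}{[r]_q}E_{m,r},
\end{equation}
where the $C_\alpha$ are the functions of the compositional shuffle theorem. A theorem of Haglund \cite[Theorem~2.5]{Hag}, in the form given in \cite[Remark~8.4]{DIV}, states that
\begin{equation}\label{eq:haglund}
\nabla E_{m,r}=t^{m-r}\,\Theta_{h_{m-r}}\Ht_{(r)}.
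\end{equation}

\medskip

\emph{From now on, except in Theorem~\ref{thm:nodinv} and in Sections~6 and~7, $q$ is a prime power.} All our denominators divide products of the $w_\mu$, $\Pi_\mu$, $1-q^i$ and $1-t^i$, so we may specialize $q$ and expand in powers of $t$. We write $\GL_n\coloneqq\GL_n(\F)$, and we fix a nontrivial additive character $\psi$ of $\F$. The symbol $\E$ denotes an expected value.

For an endomorphism $A$ of an $n$-dimensional space $V$ over $\F$, set
\[
\Fl_A[X]\coloneqq\sum\prod_{i\geq1}x_i^{\dim F_i/F_{i-1}},
\]
summing over the chains $0=F_0\subseteq F_1\subseteq\cdots$ of $A$-stable subspaces with union $V$. If $\theta$ is nilpotent of Jordan type $\mu'$, so that $\mu_1=\dim\ker\theta$, then
\begin{equation}\label{eq:green}
\Fl_\theta[X]=\Ht_\mu[X;q,0]=\sum_{\nu\vdash n}\chi^\nu(1+\theta)\,s_\nu[X].
\end{equation}
Here the $\chi^\nu$ are the unipotent irreducible characters of $\GL_n$, with $\chi^{(n)}$ the trivial one. They take integer values, and the functions \eqref{eq:green} form a basis as $\mu$ varies. See \cite[Section~2]{Mel} and \cite[Chapter~IV]{Mac}. The definition gives
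\begin{equation}\label{eq:coproduct}
\Fl_\theta[X+Y]=\sum_{S\ \theta\text{-stable}}\Fl_{\theta|S}[X]\,\Fl_{\theta|V/S}[Y],
\end{equation}
and $\Fl_\theta[v]=v^n$ for a single variable $v$. Setting $t=0$ in \eqref{eq:hooks}, we get
\begin{equation}\label{eq:values}
\langle\Fl_\theta,p_n\rangle=(q;q)_{\dim\ker\theta-1},\qquad
\frac{\Fl_\theta[-v]}{(-v)^n}=\langle\Fl_\theta,e_n\rangle=
\begin{cases}q^{\binom n2}&\text{if }\theta=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{Combinatorial definitions}

\begin{definition}
A \emph{rooted word} of size $n$ is a pair $P=(a,R)$, with $a\in\N^n$ and $R\subseteq\{1,\dots,n\}$, such that $1\in R$ and $a_i=0$ for all $i\in R$. The elements of $R$ are the \emph{roots}, and $\area(P)\coloneqq\sum_ia_i$.

We call $P$ a \emph{rooted Dyck path} if $a_{i+1}\leq a_i+1$ for all $i<n$, and $a_{i+1}=0$ for all roots $i<n$. In other words, $a$ is the area word of a Dyck path in which no root is followed by a rise. The sets of rooted words and of rooted Dyck paths of size $n$ with $r$ roots are denoted by $\RW(n,r)$ and $\RD(n,r)$.
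\end{definition}

\begin{definition}
The \emph{reading order} of a rooted word is defined by $i\prec j$ if $a_i<a_j$, or if $a_i=a_j$ and $i<j$. A pair $i\prec j$ is \emph{attacking} if either $a_j=a_i$, or $a_j=a_i+1$ and $j<i$.
\end{definition}

The attacking pairs are those that can contribute to the usual $\dinv$.

\begin{definition}
A \emph{labelling} of $P\in\RD(n,r)$ is a function $\xi$ from the pairs $i\prec j$ to $\F$ such that
\begin{itemize}
\item $\xi(i,i+1)=1$ whenever $a_{i+1}=a_i+1$;
\item $\xi$ vanishes on all other pairs that are not attacking;
\item $\xi(i,j)=0$ whenever $i\in R$ and $j\notin R$.
\end{itemize}
The set of labellings is denoted by $\Lab(P)$. We write $\bar\xi$ for the restriction of $\xi$ to the pairs of non-roots. We write $\xi^+$ for the function obtained from $\xi$ by adding $1$ at every pair $(i,i+1)$ with $a_i=a_{i+1}$.
\end{definition}

\begin{definition}
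Let $A$ be an endomorphism of a space $V$ with a complete flag. Set $K_0\coloneqq0$. As long as $K_{s-1}\neq V$, let $K_s$ be the smallest $A$-stable subspace containing $K_{s-1}$ and the first member of the flag not contained in $K_{s-1}$. The \emph{Krylov composition} $\kr(A)$ has the parts $\dim K_s/K_{s-1}$.
\end{definition}

\begin{definition}
Let $(I,\prec)$ be a finite totally ordered set, and let $\xi$ be a function from the pairs $i\prec j$ to $\F$. Let $A$ be the random $I\times I$ matrix with $A_{ji}=\xi(i,j)$ for $i\prec j$, whose entries on and above the diagonal are uniform and independent. Using the coordinate flag of $\F^I$, we set
\[
G_\xi\coloneqq\E\,e_{\kr(A)}.
\]
\end{definition}

\begin{remark}\label{rem:G}
The function $G_\xi$ is a convex combination of the $e_\mu$. It is unchanged if $A$ is replaced by $-A$ or conjugated by a diagonal matrix. If $\xi$ is supported on pairs of consecutive elements, then $\kr(A)$ is not random: it is obtained by cutting $I$ at the consecutive pairs where $\xi$ vanishes.
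\end{remark}

\section{Statements of the main theorems}

\begin{theorem}[Theta shuffle]\label{thm:shuffle}
For $n\geq r\geq1$ and every prime power $q$,
\begin{equation}\label{eq:shuffle}
\sum_{\lambda\vdash n-r}e_\lambda[Y]\,\Theta_{m_\lambda}\Ht_{(r)}[X]
=\sum_{P\in\RD(n,r)}t^{\area(P)}\sum_{\xi\in\Lab(P)}G_{\xi^+}[X]\,G_{\bar\xi}[Y].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:shuffle}
For $m\geq r\geq1$ and every $f\in\Lambda^{(n-m)}$ with rational coefficients,
\[
\Theta_f\nabla E_{m,r}=\sum_{P\in\RD(n,r)}t^{\area(P)+m-r}\sum_{\xi\in\Lab(P)}\big\langle G_{\bar\xi},\omega(fh_{m-r})\big\rangle\,G_{\xi^+}.
\]
\end{corollary}
\begin{proof}
Take the scalar product of \eqref{eq:shuffle} with $\omega(fh_{m-r})$ in the alphabet $Y$, and use \eqref{eq:haglund}.
\end{proof}

\begin{example}\label{ex:three}
The set $\RD(3,1)$ consists of the words $000$ and $001$. A labelling of $000$ is a choice of $s=\xi(2,3)$. By Remark~\ref{rem:G}, $G_{\xi^+}$ is $e_{21}$ if $s=-1$ and $e_3$ otherwise, while $G_{\bar\xi}$ is $e_{11}$ if $s=0$ and $e_2$ otherwise. The only labelling of $001$ contributes $t\,e_3[X]e_2[Y]$. Hence
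\[
\Theta_{m_{11}}e_1=e_3,\qquad\Theta_{m_2}e_1=e_{21}+(q-2+t)\,e_3.
\]
\end{example}

\begin{remark}
Adding $1$ to $a_i$ at every non-root is a bijection from $\RD(n,r)$ to the Dyck paths of size $n$ with $r$ rows on the diagonal. So for $f=1$, Corollary~\ref{cor:shuffle} is a sum over the paths of the touching shuffle theorem, with the same powers of $t$.
\end{remark}

Let $\mathsf{N}_l$ be the linear map sending $\Ht_\mu[X]$ to $\Ht_\mu[X_1]\cdots\Ht_\mu[X_l]$. Thus $\mathsf{N}_1$ is the identity, and $\mathsf{N}_2$ is the super nabla operator of \cite{BHIR}.

\begin{theorem}[Positivity]\label{thm:positivity}
Let $f$ be an $\N$-linear combination of monomial symmetric functions, let $m\geq r\geq1$, and let $q$ be a prime power. Then
\[
\Theta_f\nabla E_{m,r}\in\sum_\mu\N[t]\,e_\mu .
\]
More generally, for $1\leq l\leq q-1$ the function $\mathsf{N}_l\Theta_f\nabla E_{m,r}$ is an $\N[t]$-linear combination of the products $e_{\mu^1}[X_1]\cdots e_{\mu^l}[X_l]$.
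\end{theorem}

Example~\ref{ex:three} shows that this fails for every real $q<2$.

\begin{corollary}
Let $f$ be as above, and let $q\geq s+2$ be a prime power, where $s\geq0$. If $F$ is one of $E_{m,r}$, $e_m$ and $\omega(p_m)$, then every power of $t$ has an $e$-positive coefficient in $\Delta_{e_{j_1}}\cdots\Delta_{e_{j_s}}\Theta_f\nabla F$.
\end{corollary}
\begin{proof}
We may assume that $\Theta_f\nabla F$ is homogeneous of degree $n$. Take $l=s+1$, pair the alphabet $X_{i+1}$ with $e_{j_i}h_{n-j_i}$ for each $i$, and use \eqref{eq:hooks} and \eqref{eq:E}.
\end{proof}

We now define the modules. For $P=(a,R)\in\RW(n,r)$, let $\fu_P$ be the space of $n\times n$ matrices $\theta(z)$ over $\F[z]$ such that
\[
\deg\theta_{ij}\leq a_j-a_i,\qquad\theta_{ij}=0\ \text{ for }j\in R,\qquad\theta_{ij}(1)=0\ \text{ for }i\geq j.
\]
Let $\theta_{ij}(\infty)$ be the coefficient of $z^{a_j-a_i}$ in $\theta_{ij}$, and let $\bar\theta(\infty)$ be the submatrix of $\theta(\infty)$ indexed by the non-roots. The space $\fu_P$ is closed under multiplication, and $\theta_{ij}=0$ unless $i\prec j$. So $U_P\coloneqq1+\fu_P$ is a finite group of unipotent matrices. It has the linear character
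\[
\Psi(1+\theta)\coloneqq\psi\Big(\sum_{i<n}\theta_{i,i+1}(1)\Big),
\]
and it maps to $\GL_n\times\GL_{n-r}$ by $1+\theta\mapsto(1+\theta(0),1+\bar\theta(\infty))$. We set
\[
\cM_P\coloneqq\mathbb{C}[\GL_n\times\GL_{n-r}]\otimes_{\mathbb{C}[U_P]}\Psi,\qquad
\cM_{n,r}\coloneqq\bigoplus_{P\in\RD(n,r)}\cM_P,
\]
with $\cM_P$ placed in degree $\area(P)$.

Recall that the \emph{degenerate Gelfand--Graev module} $\Gamma_\mu$ is induced from the character $u\mapsto\psi(\sum u_{i,i+1})$ of the upper unitriangular group, where the sum omits $i=\mu_1,\mu_1+\mu_2,\dots$.

\begin{theorem}[Modules]\label{thm:modules}
The graded multiplicity of $\chi^\nu\boxtimes\chi^{\lambda'}$ in $\cM_{n,r}$ is $\langle\Theta_{s_\lambda}\Ht_{(r)},s_\nu\rangle$. Moreover $\cM_{n,r}$ is a direct sum of the modules $\Gamma_\mu\boxtimes\Gamma_\lambda$, and the graded number of copies of $\Gamma_\mu\boxtimes\Gamma_\lambda$ is the coefficient of $e_\mu$ in $\Theta_{m_\lambda}\Ht_{(r)}$.
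\end{theorem}

Define the \emph{Frobenius characteristic} of a $\GL_n$-module $\cM$ as $\mathcal{F}(\cM)\coloneqq\sum_\nu\langle\cM,\chi^\nu\rangle s_\nu$, and similarly for products of general linear groups. Let $n=m+|\lambda|$, and write $s_\lambda h_{m-r}=\sum_\kappa s_\kappa$ by the Pieri rule. By Theorem~\ref{thm:modules} and \eqref{eq:haglund}, $\Theta_{s_\lambda}\nabla E_{m,r}$ is the graded Frobenius characteristic of
\[
\bigoplus_\kappa\mathrm{Hom}_{\GL_{n-r}}(\chi^{\kappa'},\cM_{n,r}),
\]
with degrees raised by $m-r$.

\medskip

Our last theorem explains why a finite field appears in these statements.

\begin{theorem}[No $\dinv$]\label{thm:nodinv}
Let $q$ and $t$ be indeterminates. For every $m\geq1$ there are $a,b,c\in\N$ such that some monomial coefficient of $\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_m$ is negative at $q=t=0$.
\end{theorem}

\section{About the shuffle theorem}

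In this section we prove Theorems~\ref{thm:shuffle}, \ref{thm:positivity} and~\ref{thm:modules}. \emph{The three lemmas are proved in Section~\ref{sec:technical}.}

\subsection{Two character sums}

For $\xi$ as in the definition of $G_\xi$, and $\theta$ a strictly upper triangular $I\times I$ matrix, set $\xi\cdot\theta\coloneqq\sum_{i\prec j}\xi(i,j)\theta_{ij}$.

\begin{lemma}\label{lem:krylov}
We have $G_\xi=\E_\theta\,\psi(\xi\cdot\theta)\,\Fl_\theta$, where $\theta$ is uniform among the strictly upper triangular matrices. Equivalently, by Fourier inversion, every such $\theta$ satisfies
\begin{equation}\label{eq:fourier}
\Fl_\theta=\sum_\xi\psi(-\xi\cdot\theta)\,G_\xi .
\end{equation}
\end{lemma}

A \emph{based flag} $\mathbf{F}$ in $V$ is a complete flag $(F_i)$ together with nonzero vectors $u_i\in F_i/F_{i-1}$. If a nilpotent $\theta$ preserves the flag, then $\theta u_{i+1}=b_iu_i$ in $F_i/F_{i-1}$ for some scalars $b_i$, and we set $\psi_{\mathbf{F}}(\theta)\coloneqq\psi(\sum_ib_i)$. Otherwise we set $\psi_{\mathbf{F}}(\theta)\coloneqq0$. The next lemma is the character formula for the Kirillov model of a cuspidal representation \cite{Gel}.

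\begin{lemma}\label{lem:kirillov}
Let $\theta$ be a nilpotent endomorphism of $V$, let $n=\dim V$, and let $0\neq u\in\ker\theta$. Then
\[
\sum_{\mathbf{F}:\ u_1=u}\psi_{\mathbf{F}}(\theta)=(-1)^{n-1}(q;q)_{\dim\ker\theta-1}.
\]
\end{lemma}

\subsection{Vector bundles on the projective line}

Call a vector bundle $\cV$ on $\mathbb{P}^1$ over $\F$ \emph{nonpositive} if it is a direct sum of line bundles $\mathcal{O}(-a_i)$ with $a_i\geq0$. This is equivalent to $H^0(\cV(-1))=0$. In that case we regard $H^0(\cV)$ as a subspace of each fibre $\cV_c$. An endomorphism $\theta$ of $\cV$ induces an endomorphism $\theta(c)$ of $\cV_c$.

\begin{theorem}[Mellit {\cite[Section~5]{Mel}}]
For distinct points $c_1,\dots,c_k\in\mathbb{P}^1(\F)$,
\begin{equation}\label{eq:mellit}
\sum_{\cV}\frac{t^{-\deg\cV}}{|\Aut\,\cV|}\sum_\theta\prod_{s=1}^k\Fl_{\theta(c_s)}[X_s]
=(-1)^n\sum_{\mu\vdash n}\frac{\Ht_\mu[X_1]\cdots\Ht_\mu[X_k]}{w_\mu},
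\end{equation}
where $\cV$ runs over the isomorphism classes of nonpositive bundles of rank $n$, and $\theta$ over the nilpotent endomorphisms of $\cV$.
\end{theorem}

Fix $n\geq1$ and $1\leq l\leq q-1$, and choose distinct points $c_1=0,c_2,\dots,c_l$ of $\F\setminus\{1\}$. For a function $\varphi$ of the pair $(\cV,\theta)$ we abbreviate
\[
\int\varphi\coloneqq\sum_{\cV}\frac{t^{-\deg\cV}}{|\Aut\,\cV|}\sum_\theta(-1)^{n-1}(q;q)_{\dim\ker\theta(1)-1}\,\varphi(\cV,\theta)\prod_{s=1}^l\Fl_{\theta(c_s)}[X_s].
\]
Apply \eqref{eq:mellit} to the points $c_1,\dots,c_l,1,\infty$, and pair the alphabet at the point $1$ with $p_n$. By \eqref{eq:cauchy}, \eqref{eq:hooks} and \eqref{eq:values}, this gives
\begin{equation}\label{eq:threepoints}
\int\Fl_{\theta(\infty)}[Y]=-\mathsf{N}_l\,\mathbf{\Pi}\,e_n[XY/M],
\end{equation}
where the operators act on the alphabet $X$. The next lemma is the key step. It says that the substitution $Y\mapsto Y+(t-1)v$ amounts to choosing a trivial subbundle killed by $\theta$.

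\begin{lemma}\label{lem:roots}
The coefficient of $(-v)^r$ in $\int\Fl_{\theta(\infty)}[Y+(t-1)v]$ is
\[
q^{\binom r2}\int\sum_{\cR}\Fl_{\theta|\cV_\infty/\cR}[Y],
\]
where $\cR$ runs over the $r$-dimensional subspaces of $H^0(\cV)$ with $\theta\cR=0$.
\end{lemma}

For $P\in\RW(n,r)$ set
\begin{equation}\label{eq:ZP}
Z_P\coloneqq\E_{\theta\in\fu_P}\,\Psi(1+\theta)\,\Fl_{\bar\theta(\infty)}[Y]\prod_{s=1}^l\Fl_{\theta(c_s)}[X_s].
\end{equation}

\begin{proposition}\label{prop:words}
For $n\geq r\geq1$,
\[
\sum_{\lambda\vdash n-r}e_\lambda[Y]\,\mathsf{N}_l\Theta_{m_\lambda}\Ht_{(r)}=\sum_{P\in\RW(n,r)}t^{\area(P)}Z_P .
\]
\end{proposition}

\begin{proof}
Since $(t-1)/M=-1/(1-q)$, the coefficient of $(-v)^r$ in $e_n[X(Y+(t-1)v)/M]$ is $e_{n-r}[XY/M]\,h_r[X/(1-q)]$. Also $e_{n-r}[XY/M]=\sum_\lambda e_\lambda[Y]\,m_\lambda[X/M]$. Therefore
\begin{align*}
\sum_{\lambda}e_\lambda[Y]\,\mathsf{N}_l\Theta_{m_\lambda}\Ht_{(r)}
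&=\mathsf{N}_l\mathbf{\Pi}\,e_{n-r}[XY/M]\,\mathbf{\Pi}^{-1}\Ht_{(r)}\\
\text{(using \eqref{eq:row})}\quad&=(1-q^r)\,\mathsf{N}_l\mathbf{\Pi}\,e_n[X(Y+(t-1)v)/M]\,\Big|_{(-v)^r}\\
\text{(using \eqref{eq:threepoints})}\quad&=(q^r-1)\int\Fl_{\theta(\infty)}[Y+(t-1)v]\,\Big|_{(-v)^r}\\
\text{(using Lemma~\ref{lem:roots})}\quad&=(q^r-1)\,q^{\binom r2}\int\sum_{\cR}\Fl_{\theta|\cV_\infty/\cR}[Y].
\end{align*}
Apply Lemma~\ref{lem:kirillov} in the fibre $\cV_1$ to each of the $q^r-1$ nonzero vectors of $\cR$. The last expression becomes
\begin{equation}\label{eq:triples}
q^{\binom r2}\sum_{(\cV,\cR,\mathbf{F})}\frac{t^{-\deg\cV}}{|\Aut(\cV,\cR,\mathbf{F})|}\sum_{\theta:\ \theta\cR=0}\psi_{\mathbf{F}}(\theta(1))\,\Fl_{\theta|\cV_\infty/\cR}[Y]\prod_{s}\Fl_{\theta(c_s)}[X_s].
\end{equation}
The outer sum is over the isomorphism classes of triples consisting of a nonpositive bundle $\cV$, an $r$-dimensional subspace $\cR\subseteq H^0(\cV)$, and a based flag $\mathbf{F}$ in $\cV_1$ with $u_1\in\cR$.

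We classify these triples. The Harder--Narasimhan filtration of $\cV$ gives a partial flag in $\cV_1$ that starts with $H^0(\cV)$. The image of $\Aut\,\cV$ in $\GL(\cV_1)$ is the full stabilizer of this flag. Hence every basis of $\cV_1$ adapted to it comes from a splitting of $\cV$ into line bundles. Refine the flag by inserting $\cR$. Any two flags have a common adapted basis, so there is a basis adapted to both the refined flag and $\mathbf{F}$, and we can scale it to represent $u_1,\dots,u_n$.

It follows that every triple is isomorphic to one in which $\cV=\bigoplus_{i}\mathcal{O}(-a_i)$, the based flag is the standard one, and $\cR$ is spanned by the summands indexed by a set $R$. Here $P=(a,R)\in\RW(n,r)$. This $P$ is unique, because it records the relative position of the two flags. Also $-\deg\cV=\area(P)$.

An endomorphism of this bundle is a matrix of polynomials with $\deg\theta_{ij}\leq a_j-a_i$. It is nilpotent, kills $\cR$ and preserves the flag exactly when it lies in $\fu_P$, and then $\psi_{\mathbf{F}}(\theta(1))=\Psi(1+\theta)$. The automorphisms of the triple are the matrices $1+\theta+\theta'$, with $\theta\in\fu_P$ and $\theta'$ a constant strictly upper triangular matrix supported on $R\times R$. There are $q^{\binom r2}|\fu_P|$ of them, so $P$ contributes $t^{\area(P)}Z_P$ to \eqref{eq:triples}.
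\end{proof}

\subsection{Proof of Theorem~\ref{thm:positivity}}

The matrices $\theta(c_s)$ and $\bar\theta(\infty)$ in \eqref{eq:ZP} are strictly upper triangular for the reading order. So we may expand each factor by \eqref{eq:fourier} and then average over $\theta$. This gives
\begin{equation}\label{eq:ZG}
Z_P=\sum G_{\zeta_1}[X_1]\cdots G_{\zeta_l}[X_l]\,G_\eta[Y],
\end{equation}
where the sum is over the tuples $(\zeta_1,\dots,\zeta_l,\eta)$ such that
\begin{equation}\label{eq:linear}
\sum_{i<n}\theta_{i,i+1}(1)=\sum_s\zeta_s\cdot\theta(c_s)+\eta\cdot\bar\theta(\infty)\qquad\text{for all }\theta\in\fu_P.
\end{equation}
By Remark~\ref{rem:G}, $Z_P$ has nonnegative coefficients in the basis of products of elementary symmetric functions.

These coefficients are integers. Indeed, by \eqref{eq:green} and \eqref{eq:ZP}, the coefficient in $Z_P$ of a product of Schur functions is the average of a character of $U_P$, and the Schur and elementary bases span the same lattice.

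Only finitely many $Z_P$ are nonzero. If $a_{i+1}>a_i+l$, then the values of $\theta_{i,i+1}$ at the $l+2$ points $c_1,\dots,c_l,1,\infty$ are independent, so \eqref{eq:linear} has no solution.

Proposition~\ref{prop:words} now shows that each $\mathsf{N}_l\Theta_{m_\lambda}\Ht_{(r)}$ has coefficients in $\N[t]$. The theorem follows from \eqref{eq:haglund}, since $fh_{m-r}$ is again an $\N$-linear combination of the $m_\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:shuffle}}

Take $l=1$ and write $\zeta=\zeta_1$. We solve \eqref{eq:linear} one entry at a time. Fix $i\prec j$. Set $\delta=1$ if $j=i+1$ and $\delta=0$ otherwise, and agree that $\eta(i,j)=0$ if $i\in R$.

If $j\in R$, then the pair is attacking and $\theta_{ij}=0$, so $\zeta(i,j)$ is arbitrary. If $j\notin R$, the condition is
\[
\delta\,p(1)=\zeta(i,j)\,p(0)+\eta(i,j)\,p(\infty)
\]
for all polynomials $p$ allowed as the entry $\theta_{ij}$. There are four cases.
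\begin{enumerate}
\item If $a_j=a_i$, then $p$ is a constant. The condition is $\zeta(i,j)=\delta-\eta(i,j)$.
\item If $a_j=a_i+1$ and $j<i$, then $p$ is a scalar multiple of $z-1$. The condition is $\zeta(i,j)=\eta(i,j)$.
\item If $a_j=a_i+1$ and $i<j$, then $p(0)$ and $p(\infty)$ are arbitrary, with sum $p(1)$. The condition is $\zeta(i,j)=\eta(i,j)=\delta$.
\item If $a_j\geq a_i+2$, then $p(0)$ and $p(\infty)$ are independent, and when $i<j$ so is $p(1)$. The condition is $\zeta(i,j)=\eta(i,j)=\delta=0$.
\end{enumerate}
Case (4) excludes $a_{i+1}\geq a_i+2$, and case (3) excludes a rise after a root. So $Z_P=0$ unless $P\in\RD(n,r)$. For $P\in\RD(n,r)$ the solutions are exactly
\[
\zeta=\xi^+,\qquad\eta(i,j)=-(-1)^{a_j-a_i}\,\bar\xi(i,j),\qquad\text{with }\xi\in\Lab(P).
\]
Remark~\ref{rem:G} gives $G_\eta=G_{\bar\xi}$. We conclude by \eqref{eq:ZG} and Proposition~\ref{prop:words}. \qed

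\subsection{Proof of Theorem~\ref{thm:modules}}

Again take $l=1$. Frobenius reciprocity and \eqref{eq:green} give $\mathcal{F}(\cM_P)=Z_P$. Hence the graded Frobenius characteristic of $\cM_{n,r}$ is
\[
\sum_\lambda e_\lambda[Y]\,\Theta_{m_\lambda}\Ht_{(r)}=\sum_\lambda s_{\lambda'}[Y]\,\Theta_{s_\lambda}\Ht_{(r)},
\]
which is the first assertion.

In the same way, Lemma~\ref{lem:krylov} and Remark~\ref{rem:G} give $\mathcal{F}(\Gamma_\mu)=e_\mu$. We showed that $Z_P$ is an $\N$-linear combination of the $e_\mu[X]e_\lambda[Y]$. So $\cM_P$ has the same Frobenius characteristic as the corresponding direct sum of the $\Gamma_\mu\boxtimes\Gamma_\lambda$. The characters of both modules vanish outside the unipotent elements. Such a class function is determined by its Frobenius characteristic, because the functions \eqref{eq:green} form a basis. Hence the two modules are isomorphic. \qed

\section{About dinv statistics}

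In this section $q$ is an indeterminate. We write $F|_0$ for the result of setting first $t=0$ and then $q=0$. Two Theta operators were studied under this specialization in \cite{IRR}.

\subsection{Theta operators at the origin}

Let $\sigma\coloneqq\sum_{j\geq0}(-1)^je_jh_j^\perp$. This is a Bernstein operator conjugated by $\omega$: it sends $s_\nu$ to the dual Jacobi--Trudi determinant with column lengths $(0,\nu_1',\nu_2',\dots)$, see \cite[I.5, Example~29]{Mac}. Suppose that the Durfee square of $\nu$ has side $d\geq1$. Straightening the determinant and iterating, we find $\sigma^ks_\nu=0$ if $\nu_d'<d+k$, and otherwise
\begin{equation}\label{eq:sigma}
\sigma^ks_\nu=(-1)^{dk}s_\rho,\qquad\rho=(\nu_1+k,\dots,\nu_d+k,\beta_1',\beta_2',\dots),
\end{equation}
where $\beta\coloneqq(\nu_1'-d-k,\dots,\nu_d'-d-k)$. In particular $\sigma$ is nilpotent on $\Lambda^{(n)}$ for $n\geq1$, and $\sigma h_n=0$.

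\begin{proposition}\label{prop:origin}
For $m\geq1$ and $f$ with rational coefficients, $\Theta_f\nabla e_m\big|_0=\sum_{k\geq0}\sigma^k(fh_m)$.
\end{proposition}

\begin{proof}
The operator $D_0=\sum_j(-1)^je_j\,h_j[MX]^\perp$ multiplies $\Ht_\mu$ by $1-MB_\mu$ (cf.\ \cite[Section~10.1]{DIV}), and $D_0|_0=\sigma$. At $t=0$ the $\Ht_\mu$ remain a basis, and the eigenvalues of $D_0$ and $\mathbf{\Pi}$ become $q^{\mu_1}$ and $(q;q)_{\mu_1-1}$. So at $t=0$, in each positive degree,
\[
\mathbf{\Pi}^{-1}=\frac1{(q;q)_\infty}\prod_{i\geq0}(1-q^iD_0)
\]
as matrices over $\mathbb{Q}[[q]]$. Thus $\mathbf{\Pi}^{-1}|_0=1-\sigma$, which is invertible, and $\Theta_f|_0=(1-\sigma)^{-1}f\,(1-\sigma)$. Finally $\nabla e_m|_0=\Ht_{(m)}|_0=h_m$, by \eqref{eq:E} and \eqref{eq:haglund}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nodinv}}

Fix $m$, and let $g_n$ be the value of
\[
\sum_{a+b+c=n-m}\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_m\Big|_0
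\]
at the alphabet $1^8$ consisting of eight ones. It is enough to show that $g_n<0$ for some $n$.

We have $\sum e_ae_be_c=\sum_{\lambda\vdash n-m}s_{\lambda'}(1^3)s_\lambda$. So Proposition~\ref{prop:origin} gives
\[
g_n=\sum_{\nu\vdash n}\sum_{k\geq0}\gamma_\nu\,(\sigma^ks_\nu)(1^8),\qquad\gamma_\nu\coloneqq\sum_\lambda s_{\lambda'}(1^3),
\]
where $\nu/\lambda$ runs over the horizontal strips of size $m$. In a nonzero term, $\nu_1\leq m+3$ and $\nu_2\leq3$, hence $d\leq3$. Moreover $\beta_1\leq8-d$ in the notation of \eqref{eq:sigma}. For given $n$, the pair $(\nu,k)$ is determined by $\nu_1,\dots,\nu_d$ and $\beta$. So the number of nonzero terms is bounded independently of $n$. We estimate them by the Weyl dimension formula.

Suppose that $d\leq2$. Then $s_\rho(1^8)=O(n^{d(8-d)})=O(n^{12})$. One of $\lambda_1'-\lambda_2'$ and $\lambda_2'-\lambda_3'$ is bounded, so $\gamma_\nu=O(n^2)$. These terms contribute $O(n^{14})$.

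Suppose that $d=3$. Then $(\nu_1,\nu_2,\nu_3)=(3+j,3,3)$ and $n=3k+9+j+|\beta|$. The strip $\nu/\lambda$ has $m-j$ cells in the first three columns. The Pieri rule in three variables and the dimension formula give
\[
\gamma_\nu=\binom3{m-j}s_\beta(1^3),\qquad s_\rho(1^8)=C\,n^{15}\binom{j+2}2s_{\beta'}(1^5)+O(n^{14}),
\]
with an absolute constant $C>0$. By the dual Cauchy identity, $\sum_\beta s_\beta(1^3)s_{\beta'}(1^5)x^{|\beta|}=(1+x)^{15}$. So if we set
\[
Q(x)=\sum_iQ_ix^i\coloneqq(1+x)^{15}\sum_{j\geq0}\binom3{m-j}\binom{j+2}2x^j,
\]
then
\[
g_n=C\,\varepsilon(n)\,n^{15}+O(n^{14}),\qquad\text{where }\ \varepsilon(n)\coloneqq(-1)^{n-1}\sum_{i\equiv n\ (\mathrm{mod}\ 3)}(-1)^iQ_i.
\]

As $\varepsilon(n+3)=-\varepsilon(n)$, it remains to show that $\varepsilon$ is not identically zero. If it were, $Q$ would vanish at $x=\exp(-\pi\sqrt{-1}/3)$, since $-x$ is then a cube root of unity. Now
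\[
\sum_j\binom3{m-j}\binom{j+2}2x^j=\left(1+\frac{(1+x)y}{1-xy}\right)^3\Bigg|_{y^m}=x^m\sum_{i=1}^3\binom3i\binom{m-1}{i-1}(1+x^{-1})^i.
\]
The number $1+x^{-1}$ has argument $\pi/6$, so the last sum has positive imaginary part. Hence $Q(x)\neq0$. \qed

\begin{remark}
The symmetric functions in Theorem~\ref{thm:nodinv} are not of the form $\sum_Pq^{\dinv(P)}t^{\area(P)}x^P$ for any set of objects and any statistics. Nor are they Frobenius characteristics of bigraded $\mathfrak{S}_n$-modules. The case $m=1$ shows that no second statistic on the tiered trees of \cite{DILRV} gives $\Theta_{e_\lambda}e_1$ for all $\lambda$.
\end{remark}

\section{A compositional version (?)}

Theorem~\ref{thm:positivity} covers the sum of the $\Theta_f\nabla C_\alpha$ over all $\alpha$ of a given size and length. We do not know whether each summand is $e$-positive, or even Schur positive, at prime powers $q$. Our proof uses the product formula \eqref{eq:row}, and we have no analogue of it for $\mathbf{\Pi}^{-1}\nabla C_\alpha$.

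For a Schur index one can also ask whether the coefficients of $\Theta_{s_\lambda}\nabla E_{m,r}$ in the elementary basis lie in $\N[q-1,t]$, in the spirit of \cite{DA,IR}. By Example~\ref{ex:three}, this is false for a monomial index.

\section{Technical proofs}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:krylov}}

The argument is a linear algebra version of the Bernstein--Zelevinsky filtration (cf.\ \cite{Zel}). The functions $\Fl_A$ for general $A$ are also studied in \cite{Ram}.

\emph{Step 1.} We claim that for every endomorphism $A$ of an $n$-dimensional space $V$,
\begin{equation}\label{eq:step1}
q^{-\binom n2}\sum_{\theta\text{ nilpotent}}\psi(\tr A\theta)\,\Fl_\theta=\omega\,\Fl_A.
\end{equation}
Let $\beta$ be a weak composition of $n$. By \eqref{eq:coproduct} and \eqref{eq:values}, $\langle\Fl_\theta,e_\beta\rangle$ is $q^{\sum_i\binom{\beta_i}2}$ times the number of chains of type $\beta$ with $\theta F_i\subseteq F_{i-1}$ for all $i$. For a fixed chain, these $\theta$ form a vector space of dimension $\binom n2-\sum_i\binom{\beta_i}2$. The character $\psi(\tr A\theta)$ is trivial on this space exactly when $A$ preserves the chain. So the scalar product of the left hand side of \eqref{eq:step1} with $e_\beta$ counts the $A$-stable chains of type $\beta$, as claimed.

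\emph{Step 2.} Let $0\neq u\in V$, let $K$ be the smallest $A$-stable subspace containing $u$, and let $k=\dim K$. For $\ell\in V^*$ write $u\ell$ for the map $y\mapsto\ell(y)u$. We claim that
\begin{equation}\label{eq:step2}
\E_{\ell\in V^*}\,\Fl_{A+u\ell}=h_k\,\Fl_{A|V/K}.
\end{equation}
Let $\Phi_j(A,u)$ be the part of the left hand side coming from the chains with $u\in F_j\setminus F_{j-1}$. Choose a complement $H$ of $u$, with projection $\mathrm{pr}\colon V\to H$. Set $\bar A\coloneqq\mathrm{pr}\circ A|_H$ and $\bar u\coloneqq\mathrm{pr}(Au)$. A chain with $u\in F_j\setminus F_{j-1}$ is determined by its projection $(\bar F_i)$, which is an arbitrary chain in $H$, and by the linear form $\ell'$ on $\bar F_{j-1}$ whose graph is $F_{j-1}$.

For $i\geq j$, the space $F_i$ is stable under $A+u\ell$ exactly when $\bar F_i$ is $\bar A$-stable and contains $\bar u$. The spaces $F_i$ with $i<j$ are all stable exactly when the $\bar F_i$ with $i<j$ are stable under $\bar A+\bar u\ell'$ and $\ell$ has one prescribed restriction to $F_{j-1}$. The last condition has probability $q^{-\dim F_{j-1}}$, which turns the sum over $\ell'$ into an average. We may take this average over all $\ell'\in H^*$. Hence
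\[
\Phi_j(A,u)=\begin{cases}x_j\,\Fl_{\bar A}&\text{if }\bar u=0,\\ x_j\sum_{j'\leq j}\Phi_{j'}(\bar A,\bar u)&\text{if }\bar u\neq0.\end{cases}
\]
The vector $\bar u$ generates $\mathrm{pr}(K)$ under $\bar A$, and $\bar A$ induces $A$ on $H/\mathrm{pr}(K)=V/K$. By induction on $k$,
\[
\Phi_j(A,u)=\Fl_{A|V/K}\sum_{j_1\leq\dots\leq j_k=j}x_{j_1}\cdots x_{j_k}.
\]
Summing over $j$ gives \eqref{eq:step2}.

\emph{Step 3.} Fix a complete flag in $V$, and let $\mathfrak{b}$ be the space of endomorphisms preserving it. Let $A$ be a random endomorphism whose distribution is invariant under adding any element of $\mathfrak{b}$. We show by induction on $n$ that
\begin{equation}\label{eq:step3}
\E\,\Fl_A=\E\,h_{\kr(A)}.
\end{equation}
Let $u$ span the first member of the flag, so that $K$ is the space $K_1$ in the definition of $\kr(A)$. Since $u\ell\in\mathfrak{b}$ for all $\ell$, Step 2 gives $\E\,\Fl_A=\E\,(h_{\dim K}\Fl_{A|V/K})$.

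Now condition on $K$. Adding to $A$ an element of $\mathfrak{b}$ that kills $K$ does not change $K$. Such elements induce every endomorphism of $V/K$ that preserves the image flag, because $V\to V/K$ has a section compatible with the flags. So the inductive hypothesis applies to $A|V/K$. Since $\kr(A)$ is $\dim K$ followed by $\kr(A|V/K)$, this proves \eqref{eq:step3}.

Finally let $A$ be the random matrix defining $G_\xi$. By \eqref{eq:step3}, $G_\xi=\E\,\omega\Fl_A$. Averaging \eqref{eq:step1} over the entries of $A$ on and above the diagonal leaves only the strictly upper triangular $\theta$, and for these $\tr A\theta=\xi\cdot\theta$. \qed

\subsection{Proof of Lemma~\ref{lem:kirillov}}

We use induction on $n$, the case $n=1$ being clear. Let $\theta'$ be the endomorphism induced on $V/\F u$, and let $k=\dim\ker\theta'$. The equation $\theta y=b(y)u$ defines a linear form $b$ on $\ker\theta'$. Choosing $u_2$ first, and applying the inductive hypothesis, we see that the sum equals
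\[
(-1)^{n-2}(q;q)_{k-1}\sum_{0\neq u_2\in\ker\theta'}\psi(b(u_2)).
\]
If $b=0$, then $\dim\ker\theta=k+1$ and the last sum is $q^k-1$. If $b\neq0$, then $\dim\ker\theta=k$ and the last sum is $-1$. In both cases we get the stated value. \qed

\subsection{Proof of Lemma~\ref{lem:roots}}

\emph{Step 1.} We claim that for any alphabet $Y'$,
\begin{equation}\label{eq:hecke}
\int\Fl_{\theta(\infty)}[Y'+tv]=\int\sum_{S}v^{\dim S}\,\Fl_{\theta|\cV_\infty/S}[Y'],
\end{equation}
where $S$ runs over the $\theta$-stable subspaces of $\cV_\infty$ with $S\cap H^0(\cV)=0$.

By \eqref{eq:coproduct}, the left hand side counts the triples $(\cW,\theta,W)$, with $\cW$ nonpositive and $W\subseteq\cW_\infty$ stable, with the factor $(tv)^{n-\dim W}\Fl_{\theta|W}[Y']$. Let $\cV\subseteq\cW$ be the bundle of sections whose value at $\infty$ lies in $W$, and let $S\coloneqq\ker(\cV_\infty\to\cW_\infty)$. Then $\theta$ restricts to $\cV$ and preserves $S$, and
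\[
\dim S=n-\dim W,\qquad\deg\cV=\deg\cW-\dim S,\qquad\cV_\infty/S\cong W.
\]
Conversely, $\cW(-\infty)$ is the bundle of sections of $\cV$ whose value at $\infty$ lies in $S$. So $(\cW,\theta,W)\mapsto(\cV,\theta,S)$ is a bijection on isomorphism classes, and it preserves automorphism groups.

The bundle $\cW$ is nonpositive exactly when $H^0(\cW(-\infty))=0$, that is, when $H^0(\cV)\to\cV_\infty/S$ is injective. This means that $\cV$ is nonpositive and $S\cap H^0(\cV)=0$. The two bundles agree away from $\infty$, so the factors at $1,c_1,\dots,c_l$ are unchanged. This proves \eqref{eq:hecke}.

\emph{Step 2.} Put $Y'=Y-v$ in \eqref{eq:hecke}. By \eqref{eq:coproduct} and \eqref{eq:values}, the integrand on the right becomes
\[
\sum_Tv^{\dim T}\,\varepsilon_T\,\Fl_{\theta|\cV_\infty/T}[Y],\qquad
\varepsilon_T\coloneqq\sum_{\substack{\theta T\subseteq S\subseteq T\\S\cap\cR=0}}(-1)^{\dim T/S}q^{\binom{\dim T/S}2},
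\]
where $T$ runs over the stable subspaces of $\cV_\infty$, and $\cR\coloneqq T\cap H^0(\cV)$. Let $r=\dim\cR$.

If $\theta T\cap\cR\neq0$, then $\varepsilon_T$ is an empty sum. Otherwise let $p=\dim T/(\theta T\oplus\cR)$. The number of admissible $S$ of codimension $r+i$ in $T$ is $q^{r(p-i)}\genfrac{[}{]}{0pt}{}{p}{i}_q$. Since $\binom{r+i}2=\binom r2+ri+\binom i2$, we get
\[
\varepsilon_T=(-1)^rq^{\binom r2+rp}\sum_{i=0}^p(-1)^iq^{\binom i2}\genfrac{[}{]}{0pt}{}{p}{i}_q .
\]
By the $q$-binomial theorem this vanishes unless $p=0$, that is, unless $T=\theta T\oplus\cR$.

In that case $\theta\cR\subseteq\theta T\cap\cR=0$, because $\cR$ is stable. Hence $\theta T=\theta^2T$, and $\theta T=0$ by nilpotence. So the only terms that survive are those with $T=\cR\subseteq H^0(\cV)$ and $\theta\cR=0$. For each of them $v^{\dim T}\varepsilon_T=(-v)^rq^{\binom r2}$. \qed

\end{document}
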